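# Uniform mixing for the fractional stochastic Burgers equation in the whole range $1<\alpha\le 2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak, Debbi and Goldys proved ergodicity of the fractional Burgers equation with space-time white noise for $3/2<\alpha<2$, assuming that the noise coefficient $g$ is Lipschitz, bounded, and bounded away from zero. We treat every $\alpha\in(1,2]$ and every locally Lipschitz $g$ with growth exponent $\gamma<3/2$. We prove global well-posedness, uniqueness of the invariant measure with no nondegeneracy assumption, and exponential synchronisation uniformly in the initial data. Convergence in total variation from every initial state holds if and only if $g(0)\neq0$, and it is then exponential and uniform. For bounded nondegenerate $g$ the tail exponent of the invariant measure is exactly $3$. The main tool is an Oleinik-type estimate that tolerates a bounded perturbation of the flux.

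## 1. Introduction

Let $A$ be the negative Dirichlet Laplacian on $(0,1)$, and put $\Lambda=A^{\alpha/2}$ and $S_t=e^{-t\Lambda}$. Let $W$ be a cylindrical Wiener process on $L^2=L^2(0,1)$. We study
$$
du=\big(-\Lambda u+\partial_x(u^2)\big)\,dt+g(u)\,dW,\qquad u(0)=f. \tag{1.1}
$$

### Previous results

For $3/2<\alpha<2$ and bounded Lipschitz $g$, Brzeźniak and Debbi [1] proved global well-posedness in $L^2$. Under the same assumptions, Brzeźniak, Debbi and Goldys [2] proved that an invariant measure exists. When also $\inf|g|>0$, they proved its uniqueness and convergence in total variation, without a rate. To my knowledge these remain the best global existence and ergodicity results for (1.1) with $\alpha<2$.

For additive white noise on the torus, Zhang, Luo and Yin [3] recently constructed local solutions for $\alpha>5/4$ and global solutions for $\alpha>8/5$. The preprint [4] concerns a priori estimates in the singular regime, which is not considered here.

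More is known for $\alpha=2$.

* Goldys and Maslowski [5] proved exponential convergence in total variation for additive noise, with a constant depending on the initial state.
* De Vecchi, Janák and Priola [6] proved integrability of $\exp(\lambda\|u\|_2^2)$ for some $\lambda>0$, for solutions and for the invariant measure. They treat additive white noise and some rougher noises.
* Han [7] treated superlinear $g$ for nonnegative solutions of a modified Burgers equation with subquadratic flux.
* For the heat equation, $3/2$ is the critical growth exponent of $g$ for explosion (Mueller [8, 9], Salins [10]).

### The result

Let $E=\{f\in C[0,1]:f(0)=f(1)=0\}$, with the supremum norm. A *solution* with initial value $f\in L^1$ is an adapted process with paths in $C([0,\infty);L^1)\cap C((0,\infty);E)$ such that $u(0)=f$ and, for all $0<s<t$,
$$
u(t)=S_{t-s}u(s)+\int_s^tS_{t-r}\partial_x(u(r)^2)\,dr+\int_s^tS_{t-r}\big(g(u(r))\,dW(r)\big)\quad\text{a.s.}
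$$
We denote it by $u^f$, and its law at time $t$ by $P_t(f,\cdot)$. Different solutions are driven by the same $W$. Put $\|\mu-\nu\|_{TV}=\sup_B|\mu(B)-\nu(B)|$ and
$$
\kappa=\frac2\pi\,\sin\frac{\pi\alpha}2\int_0^\infty\frac{r^{\alpha-1}}{\cosh(r/2)}\,dr .
$$
Thus $\kappa>0$ for $\alpha<2$, and $\kappa=0$ for $\alpha=2$.

**Theorem.** *Let $1<\alpha\le2$. Let $g:\mathbb R\to\mathbb R$ be locally Lipschitz, with $|g(r)|\le C(1+|r|)^\gamma$ for some $\gamma\in[0,3/2)$.*

**(a)** *For every $f\in L^1$, equation (1.1) has a unique solution. The solutions form a Feller Markov process on $L^1$. For all $t_0>0$ and $0<q<3-2\gamma$,*
$$
\sup_{f\in L^1}\ \sup_{t\ge t_0}\ \mathbb E\exp\Big(\sup_{t\le s\le t+1}\|u^f(s)\|_\infty^q\Big)<\infty. \tag{1.2}
$$

**(b)** *There is exactly one invariant probability measure $\mu$, and $\mu(E)=1$. There are $C,c>0$ such that, for all $f,\bar f\in L^1$,*
$$
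\mathbb E\|u^f(t)-u^{\bar f}(t)\|_1\le e^{-\kappa t}\|f-\bar f\|_1\qquad(t\ge0), \tag{1.3}
$$
$$
\mathbb E\|u^f(t)-u^{\bar f}(t)\|_\infty\le Ce^{-ct}\qquad(t\ge1). \tag{1.4}
$$

**(c)** *If $g(0)\ne0$, there are $C,c>0$ such that*
$$
\sup_{f\in L^1}\|P_t(f,\cdot)-\mu\|_{TV}\le Ce^{-ct}\qquad(t\ge0). \tag{1.5}
$$
*If moreover $\alpha<2$, $g$ is globally Lipschitz and $\inf|g|>0$, then every $c\in(0,\kappa)$ is admissible. If $g(0)=0$, then $\mu=\delta_0$, and $\|P_t(f,\cdot)-\mu\|_{TV}=1$ for all $t$ and all nonzero $f\ge0$ in $E$.*

**(d)** *For $0<q<3-2\gamma$ we have $\int\exp(\|f\|_\infty^q)\,\mu(df)<\infty$. If $\inf|g|>0$, then $\int\exp(\|f\|_2^q)\,\mu(df)=\infty$ for every $q>3$.*

### What is new

The theorem contains the main theorem of [2] (see Remark 6.3) and goes beyond it in five ways.

1. The condition $\alpha>3/2$ becomes $\alpha>1$. This is the full range for function-valued mild solutions: for $g=1$ the stochastic convolution lies in $L^2$ only if $\sum k^{-\alpha}<\infty$.
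2. The coefficient $g$ may be unbounded and superlinear, with no sign condition on the solution.
3. Unique ergodicity needs no nondegeneracy, and convergence in total variation is characterised exactly.
4. Convergence is exponential and uniform over all initial data. Under the hypotheses of [2] the rate is explicit and independent of $g$.
5. For bounded nondegenerate $g$, the tail exponent is determined.

For $\alpha=2$ and additive white noise, part (d) also improves the bound of [6] on the invariant measure. The exponent $2$ in the $L^2$ norm becomes any exponent below $3$ in the supremum norm. The endpoints $\gamma=3/2$ and $q=3-2\gamma$ are not treated.

### Method and credits

The restriction $\alpha>3/2$ in [1, 2] comes from $L^2$ estimates. We use instead a maximum principle for a primitive of the solution. It is a perturbed form of the classical Oleinik–Kruzhkov one-sided estimate, proved with the three-point technique of Ishii and Lions [11].

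Damping the stochastic convolution by a large constant is a standard device [12, 2]. We damp it by the first-order operator $MA^{1/2}$, where $M$ is the size of the solution. This choice produces the exponents $3/2$ and $3$.

The later sections adapt several known ideas, with proofs:

* the comparison argument of Donati-Martin and Pardoux [13];
* Mueller's proof of strict positivity [14];
* the Crandall–Tartar link between order and $L^1$ contraction [15];
* synchronisation through loss of mass at the boundary, as in [16];
* Wang's coupling by change of measure [17].

## 2. Preliminaries

Put $e_k=\sqrt2\sin(k\pi x)$, $c_k=\sqrt2\cos(k\pi x)$ and $\lambda_k=(k\pi)^\alpha$. Let $p_t(x)=t^{-1/\alpha}p_1(t^{-1/\alpha}x)$ be the probability density on $\mathbb R$ with Fourier transform $e^{-t|\xi|^\alpha}$. It is smooth, positive, even and decreasing on $(0,\infty)$, and its derivatives are integrable.

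Write $f^o$ and $f^e$ for the odd and even $2$-periodic extensions of $f$. Comparing Fourier coefficients gives
$$
S_tf=p_t*f^o,\qquad D_th:=S_t\partial_xh=p_t'*h^e,\qquad \langle D_th,e_k\rangle=-k\pi e^{-\lambda_kt}\langle h,c_k\rangle .
$$
In particular $D_t1=0$. By subordination to the heat semigroup, $S_t$ preserves positivity and $S_t1\le1$. Hence
$$
\psi_\varepsilon:=S_\varepsilon1\quad\text{satisfies}\quad 0\le\psi_\varepsilon\le1,\qquad \Lambda\psi_\varepsilon=-\partial_\varepsilon\psi_\varepsilon\ge0 .
$$
We also write $\Lambda$ for the multiplier $|\xi|^\alpha$ on all $2$-periodic functions. It commutes with translations, and $\Lambda\phi\ge0$ at a global maximum of a smooth periodic $\phi$.

Scaling and the bound $\sum_ke^{-2\lambda_kt}\le Ct^{-1/\alpha}$ give, for $1\le r\le\infty$,
$$
\|D_th\|_r\le Ct^{-1/\alpha}\|h\|_r,\quad \|S_tf\|_2^2\le Ct^{-1/\alpha}\|f\|_1^2,\quad \|S_t(h\,\cdot)\|_{HS}^2\le Ct^{-1/\alpha}\|h\|_2^2 . \tag{2.1}
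$$
For $t\le1$ and $0<\theta<1$, the norms of $S_t$ and $D_t$ from $L^\infty$ to $C^\theta$ are at most $Ct^{-\theta/\alpha}$ and $Ct^{-(1+\theta)/\alpha}$, respectively.

We abbreviate
$$
(Sf)(t)=S_tf,\qquad \mathcal Dh(t)=\int_0^tD_{t-s}h(s)\,ds,\qquad \mathcal S\sigma(t)=\int_0^tS_{t-s}(\sigma(s)\,dW(s)).
$$
For a function of $(t,x)$, the norm $\|\cdot\|_\infty$ is taken in both variables.

**Lemma 2.1.** *Let $\sigma$ be a predictable field on $[0,1]^2$, let $M\ge0$, and put $\nu_k=\lambda_k+Mk\pi$. Define*
$$
z_k(t)=\int_0^te^{-\nu_k(t-s)}\langle\sigma(s)e_k,dW(s)\rangle,\qquad z=\sum_kz_ke_k,\qquad\tilde z=\sum_kz_kc_k .
$$
*For each $\varepsilon\in(0,1/2)$ there are $\theta\in(0,1-1/\alpha)$, $p_0$ and $C$, depending only on $\alpha$ and $\varepsilon$, such that for all $p\ge p_0$,*
$$
\Big\|\,\|z\|_{C^\theta([0,1]^2)}+\|\tilde z\|_{C^\theta([0,1]^2)}\Big\|_{L^p(\Omega)}\le C\sqrt p\,(1+M)^{-1/2+\varepsilon}\,\big\|\,\|\sigma\|_\infty\big\|_{L^p(\Omega)} .
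$$
*When the right side is finite, $z=\mathcal S\sigma+M\mathcal D\tilde z$.*

*Proof.* Choose $\eta\in(0,\varepsilon)$ with $(1-\eta)(1+\varepsilon(\alpha-1))>1$. Since $\nu_k\ge(1+M)k$ and $\nu_k\ge k^\alpha$, we have $\nu_k\ge(1+M)^{1-\varepsilon}k^{1+\varepsilon(\alpha-1)}$. Therefore
$$
\sum_k\nu_k^{\eta-1}\le C(1+M)^{-1+2\varepsilon}.
$$
Put $a_k(t,s)=e^{-\nu_k(t-s)}1_{s<t}$, and let $\phi_k$ be $e_k$ or $c_k$. Then
$$
\int a_k(t,s)^2ds\le\nu_k^{-1},\qquad\int|a_k(t,s)-a_k(t',s)|^2ds\le\nu_k^{\eta-1}|t-t'|^\eta,
$$
and $|\phi_k(x)-\phi_k(x')|^2\le C\nu_k^\eta|x-x'|^\eta$.

By Parseval's identity, the increment of $z$ or $\tilde z$ between two points at distance $d$ is a stochastic integral with quadratic variation at most $C\|\sigma\|_\infty^2d^\eta\sum_k\nu_k^{\eta-1}$. Continuous martingales satisfy $\|N_t\|_{L^p}\le C\sqrt p\,\|\langle N\rangle_t^{1/2}\|_{L^p}$ for $p\ge2$ [18]. So the $L^p(\Omega)$ norm of the increment is at most $d^{\eta/2}$ times the claimed right side.

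Take $\theta=\eta/4$, which is less than $(\alpha-1)/8$. Fix $s$ and $p_0\ge2$ with $\theta+2/p_0<s<\eta/2$. Both fields vanish at $t=0$, so the embedding $W^{s,p_0}\subset C^\theta$ and Minkowski's inequality give the estimate. The same argument applied to tails of the series proves their convergence. The last identity holds for each Fourier coefficient. ∎

From now on $\theta$ is the exponent obtained for $\varepsilon=1/4$. Taking $M=0$ and using (2.1), we get, for $T\le1$ and large $p$,
$$
\Big\|\sup_{t\le T}\|\mathcal Dh(t)+\mathcal S\sigma(t)\|_\infty\Big\|_{L^p(\Omega)}\le C_pT^\theta\,\big\|\,\|h\|_\infty+\|\sigma\|_\infty\big\|_{L^p(\Omega)}, \tag{2.2}
$$
where the norms on the right are over $[0,T]\times[0,1]$.

Let $F$ and $G$ be globally Lipschitz and let $f\in E$. By (2.2) and the contraction principle,
$$
u=Sf+\mathcal DF(u)+\mathcal SG(u) \tag{2.3}
$$
has a unique global solution with continuous paths in $E$. We use the standard consequences of this construction: pathwise uniqueness up to stopping times, uniqueness in law, the Markov property (also for pairs of solutions), and the weak formulation.

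Let $F_R$ and $G_R$ be $r^2$ and $g(r)$ composed with the projection onto $[-R,R]$. Let $u_R$ be the corresponding solution of (2.3). These processes agree until their norm reaches the smaller truncation level. They therefore define a unique maximal $E$-valued solution of (1.1).

## 3. A deterministic estimate

**Lemma 3.1.** *Let $V$ be a classical solution on $[0,T]\times\mathbb R$, smooth and $2$-periodic in $x$, of*
$$
V_t+\Lambda V=V_x^2+h,\qquad|h|\le H,
$$
*where $H>0$. Put $K=3\sqrt H$. Then, for $0<t\le T$ and all $x,y$,*
$$
|V(t,x+y)-V(t,x)|\le\|V_x(0)\|_\infty|y|+2Ht, \tag{3.1}
$$
$$
2V(t,x)-V(t,x+y)-V(t,x-y)\le\frac{y^2}{2t}+K|y| . \tag{3.2}
$$

*Proof.* Fix $y$ and $H'>H$, and let $\Psi(t,x)=V(t,x+y)-V(t,x)-2H't$. At a maximum of $\Psi$ with $t>0$ we would have $V_x(t,x+y)=V_x(t,x)$, and hence
$$
0\le\Psi_t+\Lambda\Psi\le2H-2H'<0 .
$$
So the maximum is attained at $t=0$. Letting $H'\downarrow H$ and using both signs of $y$ gives (3.1).

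For (3.2), consider on $\{0<t\le T,\ y\ge0\}$ the function
$$
\Phi(t,x,y)=2V(t,x)-V(t,x+y)-V(t,x-y)-\frac{y^2}{2t}-Ky .
$$
It vanishes at $y=0$ and tends to $-\infty$ as $y\to\infty$. Also
$$
\Phi\le2\|V_x\|_\infty y-\frac{y^2}{2t}\le2t\|V_x\|_\infty^2 .
$$
So if $\sup\Phi>0$, the supremum is attained at a point with $t>0$ and $y>0$.

At that point put $a=V_x(t,x+y)$, $b=V_x(t,x-y)$ and $c=V_x(t,x)$. The conditions $\Phi_x=\Phi_y=0$ read $2c=a+b$ and $b-a=y/t+K$. Thus $2c^2-a^2-b^2=-\frac12(y/t+K)^2$. With $\Lambda$ acting in $x$,
$$
0\le\Phi_t+\Lambda\Phi\le-\frac12\Big(\frac yt+K\Big)^2+4H+\frac{y^2}{2t^2}\le4H-\frac{K^2}2<0 .
$$
This is a contradiction. ∎

**Proposition 3.2.** *Let $v\in C([0,T];E)$ and $h\in C([0,T]\times[0,1])$ satisfy $v=Sv(0)+\mathcal D(v^2+h)$. Suppose that $|h|\le H$, where $H>0$ and $9HT^2\le1$. Then, for all $\delta\in(0,1)$ and $t\in[0,T]$,*
$$
\|v(t)\|_\infty\le\min\Big\{\|v(0)\|_\infty,\frac1{(t-\delta)_+}\Big\}+C\sqrt H\log\frac e\delta+C\delta^{1-1/\alpha}\big(\|v\|_\infty^2+H\big),
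$$
*where $C$ depends only on $\alpha$.*

*Proof. Step 1: a primitive.* Let $V_0$ be a primitive of $v(0)^o$. It is periodic. Put
$$
V(t)=p_t*V_0+\int_0^tp_{t-s}*(v^2+h)^e(s)\,ds .
$$
Then $V_x=v^o$. The function $p_\varepsilon*V$ solves the equation of Lemma 3.1 with $h$ replaced by
$$
p_\varepsilon*(v^2+h)^e-(p_\varepsilon*v^o)^2 .
$$
This converges uniformly to $h^e$ as $\varepsilon\to0$. So $V$ satisfies (3.1) and (3.2).

*Step 2: a log-Lipschitz bound.* Fix $t>0$. For $y>0$ let $Q(y)=\sup_x|V(t,x+y)-V(t,x)|/y$. We have the identity
$$
\frac{V(x\pm y)-V(x)}y-\frac{V(x\pm2y)-V(x)}{2y}=\frac{2V(x\pm y)-V(x)-V(x\pm2y)}{2y}.
$$
Using both signs, (3.2) gives $Q(y)\le Q(2y)+y/(4t)+K/2$.

Let $\ell\in(0,1]$. If $y<\ell$, iterate this inequality until $2^ny\in[\ell,2\ell)$. This takes $n\le1+2\log^+(1/y)$ steps. Hence, for every $y>0$,
$$
Q(y)\le\sup_{y'\ge\ell}Q(y')+\frac\ell{2t}+K\Big(\frac12+\log^+\frac1y\Big).
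$$

We make two choices of $\ell$. Applying (3.2) with $x$ a maximum point, $x+y$ a minimum point and $|y|\le1$ gives $\operatorname{osc}V(t)\le1/(2t)+K$. This bounds the supremum when $\ell=1$. When $\ell=Kt\le1$, (3.1) bounds the supremum by $\|v(0)\|_\infty+2K/9$. Together these give
$$
Q(y)\le\min\{\|v(0)\|_\infty,1/t\}+K\big(2+\log^+(1/y)\big). \tag{3.3}
$$

*Step 3: smoothing.* We have
$$
S_\delta v(t)(x)=\int_0^\infty|p_\delta'(y)|\,\big(V(t,x+y)-V(t,x-y)\big)\,dy,
$$
and $2y|p_\delta'(y)|\,dy$ is a probability measure on $(0,\infty)$. By (3.3) and scaling,
$$
\|S_\delta v(t)\|_\infty\le\min\{\|v(0)\|_\infty,1/t\}+CK\log(e/\delta).
$$
For $t>\delta$, write
$$
v(t)=S_\delta v(t-\delta)+\int_{t-\delta}^tD_{t-s}(v^2+h)(s)\,ds
$$
and bound the integral by (2.1). For $t\le\delta$, use the mild formula from time $0$ and (2.1). ∎

## 4. Global bounds

Fix $q\in(0,3-2\gamma)$. Until Section 6.3, initial data belong to $E$.

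**Proposition 4.1.** *There is $M_0\ge4$ with the following property. Let $M\ge M_0$, $\|f\|_\infty\le M$ and $R\ge2M$. Then, with probability at least $1-e^{-M^q}$,*
$$
\sup_{t\le4/M}\|u_R(t)\|_\infty<2M\qquad\text{and}\qquad\|u_R(4/M)\|_\infty\le M/2 .
$$

*Proof.* By local uniqueness we may take $R=2M$. Write $u=u_R$ and $\sigma=G_R(u)$, so that $|\sigma|\le CM^\gamma$. Choose $\varepsilon\in(0,1/2)$ with $q<3-2\gamma-4\varepsilon$. Let $z,\tilde z$ be as in Lemma 2.1, and put
$$
\Omega_M=\{\|z\|_\infty+\|\tilde z\|_\infty\le M^{1-\varepsilon}\}.
$$
Markov's inequality with $p=M^q$ gives, for large $M$,
$$
\mathbb P(\Omega_M^c)\le\big(CM^{q/2+\gamma-3/2+2\varepsilon}\big)^p\le e^{-M^q}.
$$

We now argue pathwise on $\Omega_M$. Let $\tau$ be the minimum of $4/M$ and the first time that $\|u(t)\|_\infty=2M$. On $[0,\tau]$ the function $v=u-z$ satisfies $|v|\le3M$ and
$$
v=Sf+\mathcal D(u^2-M\tilde z)=Sf+\mathcal D(v^2+h),\qquad h=2uz-z^2-M\tilde z .
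$$
Here $|h|\le H:=5M^{2-\varepsilon}$, and $9H\tau^2\le1$ for large $M$.

Apply Proposition 3.2 with $\delta=M^{-2\alpha/(\alpha-1)}\le M^{-4}$. Since $\delta^{1-1/\alpha}=M^{-2}$, we obtain
$$
\|u(t)\|_\infty\le\min\Big\{M,\frac1{(t-\delta)_+}\Big\}+CM^{1-\varepsilon/2}\log M\qquad(t\le\tau).
$$
For large $M$ the right side is less than $2M$, so $\tau=4/M$. At $t=4/M$ it equals $M/4+o(M)$, which is at most $M/2$. ∎

**Global existence.** Apply Proposition 4.1 repeatedly at the same level $M$, using the Markov property of $u_R$. For $M\ge\max\{M_0,\|f\|_\infty\}$ this gives
$$
\mathbb P\Big(\sup_{t\le T}\|u^f(t)\|_\infty\ge2M\Big)\le(1+TM)e^{-M^q}, \tag{4.1}
$$
where the event includes explosion before time $T$. Letting $M\to\infty$ shows that the solution is global.

**Bounds independent of the initial state.** Let $f\in E$ and $M\ge M_0$, and choose $n\ge1$ with $\|f\|_\infty\le2^nM$. Apply Proposition 4.1 successively at the levels $2^nM,\dots,2M$. The total time is deterministic and less than $4/M$. After enlarging $M_0$, the total failure probability is at most
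$$
\sum_{j\ge1}e^{-(2^jM)^q}\le e^{-M^q}.
$$
If no step fails, the final norm is at most $M$. By (4.1) and the Markov property, for all $f\in E$, $s\ge0$ and $M\ge M_0$,
$$
\mathbb P\Big(\sup_{s+4/M\le t\le s+2}\|u^f(t)\|_\infty\ge2M\Big)\le4Me^{-M^q}. \tag{4.2}
$$
Since $q<3-2\gamma$ was arbitrary, this proves (1.2) with the supremum taken over $f\in E$.

Finally, let $0<t_0\le1$ and $t\ge t_0$, and write the mild formula from time $t-t_0/2$. The Hölder bounds on $S_t$ and $D_t$, Lemma 2.1 and (1.2) give
$$
\sup_{f\in E}\ \sup_{t\ge t_0}\ \mathbb E\|u^f(t)\|_{C^\theta}^p<\infty\qquad(p<\infty). \tag{4.3}
$$

## 5. Comparison

Let $b$ and $\sigma$ be predictable fields bounded by a constant $L$. Consider the linear equation
$$
y=y^0+\mathcal D(by)+\mathcal S(\sigma y) \tag{5.1}
$$
in the space of predictable processes with norm $\sup_{t\le T}(\mathbb E\|y(t)\|_2^2)^{1/2}$. By (2.1),
$$
\mathbb E\|\mathcal D(by)(t)+\mathcal S(\sigma y)(t)\|_2^2\le C_TL^2\int_0^t(t-s)^{-1/\alpha}\,\mathbb E\|y(s)\|_2^2\,ds, \tag{5.2}
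$$
with $C_T$ bounded for $T\le1$. So (5.1) has a unique solution, which depends linearly and continuously on $y^0$.

**Lemma 5.1.** *Let $y^0(t)=S_ty_0+\int_0^tS_s\varphi\,ds$, where $y_0\in L^2(\Omega,\mathcal F_0;L^2)$ and $\varphi\in L^2$ are nonnegative. Then $y\ge0$.*

*Proof. Step 1: reduction.* Write $W=\sum_j\beta_je_j$. Let $y_n$ solve (5.1) with $b$ replaced by $b_n=S_{1/n}b$ and $W$ by $W_n=\sum_{j\le n}\beta_je_j$. Note that $|b_n|\le L$. By (2.1) and dominated convergence, the error
$$
\mathcal D((b_n-b)y)(t)+\int_0^tS_{t-s}\big(\sigma y\,d(W_n-W)\big)
$$
tends to $0$ in $L^2(\Omega;L^2)$ for each $t$, and is bounded uniformly in $n$ and $t$.

By (5.2), the bounded function $\rho(t)=\limsup_n\mathbb E\|y_n(t)-y(t)\|_2^2$ satisfies $\rho(t)\le C\int_0^t(t-s)^{-1/\alpha}\rho(s)\,ds$. Hence $\rho=0$. We may therefore assume that the noise is $W_n$, and that $b^o$ is smooth in $x$ with $|b_x|$ bounded by a constant.

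*Step 2: the negative part.* Let a superscript $\varepsilon$ denote convolution of the odd extension with a standard even mollifier. Pointwise in $x$,
$$
dy^\varepsilon=\big(-\Lambda y^\varepsilon+\partial_x(by^\varepsilon)+r_\varepsilon+\varphi^\varepsilon\big)dt+\sum_{j\le n}(\sigma ye_j)^\varepsilon d\beta_j,
$$
where $r_\varepsilon$ is the commutator of mollification and $\partial_x(b\,\cdot)$, applied to $y$. By Friedrichs' lemma, $\|r_\varepsilon\|_2\le C\|y\|_2$ and $r_\varepsilon\to0$ in $L^2$.

For a smooth odd periodic $\phi$, put $\phi_-=\max(-\phi,0)$. Then
$$
\langle\phi_-,\Lambda\phi\rangle\le0,\qquad-2\langle\phi_-,\partial_x(b\phi)\rangle=\int_0^1b_x\phi_-^2 .
$$
The first relation follows from $\langle\phi_-,\phi-S_t\phi\rangle\le-\|\phi_-\|_2^2+\langle\phi_-,S_t\phi_-\rangle\le0$. The second is integration by parts.

Apply Itô's formula to $(y^\varepsilon_-)^2$ and integrate in $x$. The Itô correction satisfies
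$$
\sum_{j\le n}\int_{\{y^\varepsilon<0\}}|(\sigma ye_j)^\varepsilon|^2\le C_n\big(\|y_-^\varepsilon\|_2^2+\|y-y^\varepsilon\|_2^2\big)+2\sum_{j\le n}\|(\sigma ye_j)^\varepsilon-\sigma ye_j\|_2^2 .
$$
Take expectations and let $\varepsilon\to0$. Since $y_0,\varphi\ge0$, we obtain
$$
\mathbb E\|y_-(t)\|_2^2\le C_n\int_0^t\mathbb E\|y_-(s)\|_2^2\,ds .
$$
Gronwall's lemma gives $y_-=0$. ∎

**Lemma 5.2.** *Let $y^0=Sy_0$, where $y_0\in E$ is nonnegative and nonzero. For each $t>0$, almost surely $y(t,x)>0$ for all $x\in(0,1)$.*

*Proof.* Let $\tilde y$ be the solution with any bounded deterministic initial value $\phi$. The contraction argument based on (2.2) shows that $\tilde y-S\phi$ has continuous paths in $E$, and that for $\delta\le1$ and large $p$,
$$
\mathbb E\|\tilde y(\delta)-S_\delta\phi\|_\infty^p\le C_{p,L}\,\delta^{\theta p}\|\phi\|_\infty^p . \tag{5.3}
$$
The same holds from any starting time.

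Choose a closed interval $I_0\subset(0,1)$ of positive length on which $y_0\ge a>0$. Let $\eta>0$ be so small that $I_0\subset[\eta,1-\eta]$. Put $\delta=t/n$, $\ell=\delta^{1/\alpha}$ and
$$
I_{j+1}=(I_j+[-\ell,\ell])\cap[\eta,1-\eta].
$$
Since $\alpha>1$, for large $n$ we have $I_n=[\eta,1-\eta]$ and $\ell\le|I_0|$.

If $x\in I_{j+1}$, then $I_j\cap[x-2\ell,x+2\ell]$ has length at least $\ell$. Put $\rho=p_1(2)/3$. For large $n$ and such $x$,
$$
S_\delta1_{I_j}(x)\ge\ell\,p_\delta(2\ell)-\int_{|r|\ge\eta}p_\delta(r)\,dr\ge2\rho .
$$

Let $B_j=\{y(j\delta)\ge a\rho^j1_{I_j}\}$, and let $y_j$ be the solution started from $1_{I_j}$ at time $j\delta$. Lemma 5.1 applied to $1_{B_j}(y-a\rho^jy_j)$ shows that $y\ge a\rho^jy_j$ on $B_j$. By (5.3), $\mathbb P(B_j\setminus B_{j+1})\le C\delta^{\theta p}$.

Thus $\mathbb P(B_n^c)\le Cn(t/n)^{\theta p}$, which tends to $0$ if $\theta p>1$. So $y(t)>0$ on $[\eta,1-\eta]$ almost surely. Now let $\eta\to0$. ∎

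**Corollary 5.3.** *Let $f,\bar f\in E$.*

1. *If $f\ge\bar f$, then $u^f\ge u^{\bar f}$. If also $f\ne\bar f$, then for each $t>0$, almost surely $u^f(t)>u^{\bar f}(t)$ on $(0,1)$.*
2. *Suppose that $g(a)=0$. If $a>0$ and $f\le a$, then $u^f\le a$. If $a<0$ and $f\ge a$, then $u^f\ge a$.*

*Proof.* By global existence it suffices to treat the truncated equations. The difference of two solutions satisfies (5.1), with $b$ and $\sigma$ the difference quotients of $F_R$ and $G_R$ (set to $0$ where the solutions agree). Lemmas 5.1 and 5.2 give the first claim.

For the second, let $0<a<R$. Since $D_t1=0$ and $G_R(a)=0$, the process $y=a-u_R$ satisfies (5.1) with $y^0=a-Sf$. In $C([0,T];L^2)$ this $y^0$ is the limit, as $\varepsilon\to0$, of
$$
S_t(a-f)+a(\psi_\varepsilon-S_t\psi_\varepsilon)=S_t(a-f)+\int_0^tS_s(a\Lambda\psi_\varepsilon)\,ds .
$$
Since $\Lambda\psi_\varepsilon\ge0$, Lemma 5.1 and continuous dependence give $y\ge0$. For $a<0$, use $y=u_R-a$. ∎

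## 6. Contraction: proof of (a) and (b)

### 6.1. Loss of mass

**Lemma 6.1.** *For $f,\bar f\in E$, inequality (1.3) holds, and*
$$
\mathbb P\Big(\sup_{t\ge0}\|u^f(t)-u^{\bar f}(t)\|_1>r\Big)\le\frac{\|f-\bar f\|_1}r\qquad(r>0). \tag{6.1}
$$

*Proof.* By comparison, $|u^f-u^{\bar f}|\le u^{f\vee\bar f}-u^{f\wedge\bar f}$. So we may assume $f\ge\bar f$. Put
$$
w=u^f-u^{\bar f}\ge0,\quad b=u^f+u^{\bar f},\quad\Gamma=g(u^f)-g(u^{\bar f}),\quad m(t)=\|w(t)\|_1 .
$$
The weak formulation gives
$$
d\langle w,\psi_\varepsilon\rangle=-\langle w,\Lambda\psi_\varepsilon\rangle\,dt-\langle bw,\psi_\varepsilon'\rangle\,dt+\langle\Gamma\psi_\varepsilon,dW\rangle .
$$

We claim that $\Lambda\psi_\varepsilon\ge\kappa\psi_\varepsilon$. For $\alpha=2$ this was noted in Section 2. For $\alpha<2$, use Balakrishnan's formula
$$
\Lambda\psi_\varepsilon=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\lambda^{\alpha/2-1}\,S_\varepsilon\big[A(\lambda+A)^{-1}1\big]\,d\lambda
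$$
together with
$$
A(\lambda+A)^{-1}1=\frac{\cosh(\sqrt\lambda(x-1/2))}{\cosh(\sqrt\lambda/2)}\ge\frac1{\cosh(\sqrt\lambda/2)} .
$$
The substitution $\lambda=r^2$ proves the claim.

Next, for $h\in E$,
$$
\langle h,\psi_\varepsilon'\rangle=-\langle D_\varepsilon h,1\rangle=(p_\varepsilon*h^e)(0)-(p_\varepsilon*h^e)(1)\longrightarrow0, \tag{6.2}
$$
and this quantity is bounded by $2\|h\|_\infty$. Multiply the weak formulation by $e^{\kappa t}$, integrate, and let $\varepsilon\to0$. This gives
$$
e^{\kappa t}m(t)\le Y_t:=m(0)+\int_0^te^{\kappa s}\langle\Gamma,dW\rangle . \tag{6.3}
$$
So $Y$ is a nonnegative local martingale, hence a supermartingale. Both assertions follow. ∎

### 6.2. Strict contraction when $\alpha=2$

**Lemma 6.2.** *Let $\alpha=2$. There is $\eta_0>0$ such that, for all $f,\bar f\in E$,*
$$
\mathbb E\|u^f(2)-u^{\bar f}(2)\|_1^{1/2}\le(1-\eta_0)\|f-\bar f\|_1^{1/2}.
$$

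*Proof.* Again assume $f\ge\bar f$ and $f\ne\bar f$. Keep the notation above, but divide $w,\Gamma,m,Y$ by $\|f-\bar f\|_1$, so that $m(0)=1$. By (4.2) there is $R$, independent of $f$ and $\bar f$, such that the event
$$
B=\Big\{\sup_{1\le t\le2}\|b(t)\|_\infty\le R\Big\}
$$
has probability at least $1/2$.

*A barrier.* Put $K=R+2$ and $\delta=e^{-2K}$. Define
$$
\chi(t,x)=\exp\Big(-\frac{K(1+x)}{2-t}\Big)\quad(1\le t<2),\qquad\chi(2,\cdot)=0 .
$$
This function is smooth, $0\le\chi\le1$, and $\chi(1,\cdot)\ge\delta$. Moreover,
$$
\chi_t+\chi_{xx}-R|\chi_x|\ge\frac{K\chi}{(2-t)^2}(K-2-R)=0 .
$$

Let $\phi=1-\chi$, and test the equation for $w$ against $\phi\psi_\varepsilon$. The drift is
$$
\big\langle w,(\phi_t+\phi_{xx}-b\phi_x)\psi_\varepsilon+\phi\psi_\varepsilon''\big\rangle+\big\langle(2\phi_x-b\phi)w,\psi_\varepsilon'\big\rangle .
$$
On $B$ the first term is nonpositive, since $\psi_\varepsilon''\le0$. The second tends to $0$ boundedly, by (6.2). Hence, on $B$,
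$$
m(2)\le(1-\delta)m(1)+\int_1^2\langle\phi\Gamma,dW\rangle .
$$
Set $\phi=1-\delta$ for $t<1$, and put $N_t=\int_0^t\langle\phi\Gamma,dW\rangle$. Since $m(1)\le Y_1$ and $0\le\phi\le1$,
$$
m(2)\le1-\delta+N_2\ \text{ on }B,\qquad\text{and}\qquad\langle N\rangle\le\langle Y\rangle . \tag{6.4}
$$

*Concavity.* Let $\eta=1-\mathbb E\sqrt{m(2)}$ and $\tau=2\wedge\inf\{t:Y_t=4\}$. Since $\sqrt Y$ is a supermartingale and $Y\ge m$, we have $\mathbb E\sqrt{Y_\tau}\ge1-\eta$. Also $\mathbb EY_\tau\le1$ and $\mathbb Em(2)\le1$. Therefore
$$
\mathbb E(\sqrt{Y_\tau}-1)^2\le2\eta,\qquad\mathbb E(\sqrt{m(2)}-1)^2\le2\eta .
$$
It follows that
$$
\mathbb P(\tau<2)\le2\eta,\qquad\mathbb P(m(2)\le1-\delta/2)\le32\eta/\delta^2,\qquad\mathbb EN_\tau^2\le\mathbb E(Y_\tau-1)^2\le18\eta .
$$
By (6.4), on $B$ at least one of the events $\{\tau<2\}$, $\{m(2)\le1-\delta/2\}$ and $\{N_\tau\ge\delta/2\}$ occurs. Thus
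$$
\frac12\le2\eta+\frac{32\eta}{\delta^2}+\frac{72\eta}{\delta^2},
$$
and we may take $\eta_0=\delta^2/212$. ∎

### 6.3. End of the proof of (a) and (b)

**Synchronisation.** Let $w=u^f-u^{\bar f}$ with $f,\bar f\in E$. We claim that, uniformly in $f$ and $\bar f$,
$$
\mathbb E\|w(t)\|_1\le Ce^{-ct}\quad(t\ge1),\qquad\text{with }c=\kappa\text{ if }\alpha<2 . \tag{6.5}
$$
For $\alpha<2$, apply (1.3) from time $1$ and use (4.3). For $\alpha=2$, iterate Lemma 6.2 from time $1$, and use (1.3) and Jensen's inequality at intermediate times. This gives uniform exponential decay of $\mathbb E\|w(t)\|_1^{1/2}$. The claim then follows from (4.3) and $\mathbb EX\le(\mathbb EX^{1/2})^{2/3}(\mathbb EX^2)^{1/3}$.

Next use the interpolation inequality $\|w\|_\infty\le C\|w\|_1^{\theta/(1+\theta)}\|w\|_{C^\theta}^{1/(1+\theta)}$. With (4.3) it gives
$$
\mathbb E\|w(t)\|_\infty\le C_{t_0}\big(\mathbb E\|w(t)\|_1\big)^{\theta/(1+\theta)}\qquad(t\ge t_0). \tag{6.6}
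$$
This proves (1.4) for data in $E$. Together with (1.3), it also proves the Feller property on $E$.

**Data in $L^1$.** Let $f_n\in E$ converge to $f$ in $L^1$. By (6.1), $u^{f_n}$ converges in $L^1$, uniformly in time and in probability, to a process $u^f$ with $u^f(0)=f$. By (1.3) and (6.6), $u^f(s)\in E$ almost surely for each $s>0$.

Apply (6.1) conditionally on $\mathcal F_s$. It shows that on $[s,\infty)$ the limit $u^f$ equals the $E$-valued solution started from $u^f(s)$. So $u^f$ is a solution.

If $u$ and $\tilde u$ are two solutions with the same initial value, the conditional form of (6.1) gives
$$
\mathbb P\Big(\sup_{t\ge s}\|u(t)-\tilde u(t)\|_1>r\Big)\le\mathbb E\Big[1\wedge\frac{\|u(s)-\tilde u(s)\|_1}r\Big]\longrightarrow0\qquad(s\to0).
$$
This proves uniqueness. Inequality (1.3) passes to the limit by Fatou's lemma, and gives the Feller property on $L^1$. The Markov property follows from the restart property just proved. Restarting at a small positive time extends (1.2), (1.4) and (6.5) to all data in $L^1$.

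**The invariant measure.** By (4.3), the family $\{P_t(0,\cdot)\}_{t\ge1}$ is tight in $E$. The Krylov–Bogoliubov theorem gives an invariant measure $\mu$. Every invariant measure is carried by $E$, because $P_1(f,E)=1$ for all $f$. Estimate (1.4) gives uniqueness, and also weak convergence $P_t(f,\cdot)\to\mu$ on $E$. This completes the proof of (a) and (b). ∎

**Remark 6.3.** Let $3/2<\alpha<2$ and let $g$ be bounded and Lipschitz. For $f\in E$, (4.1) shows that $u^f$ is a mild solution in the sense of [1, 2]. By their uniqueness theorem it is their solution. Their transition semigroup is Feller on $L^2$ [2], and ours is Feller on $L^1$. By density the transition probabilities agree for every $f\in L^2$.

## 7. Total variation: proof of (c)

If $g(0)=0$, then $u\equiv0$ is a solution, so $\mu=\delta_0$. For nonzero $f\ge0$ in $E$, Corollary 5.3 gives $P_t(f,\{0\})=0$. This proves the last assertion of (c). From now on assume $g(0)\ne0$.

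**Lemma 7.1.** *Let $F$ and $G$ be $L$-Lipschitz with $L\ge1$, and suppose $|G|\ge a>0$. Let $Q_t$ be the transition kernel of (2.3). There are $c_0\in(0,1)$ and $C$, depending only on $\alpha$, such that for $0<T\le c_0L^{-2\alpha/(\alpha-1)}$ and $f,\bar f\in E$,*
$$
\|Q_T(f,\cdot)-Q_T(\bar f,\cdot)\|_{TV}\le\frac C{aT}\|f-\bar f\|_1 .
$$

*Proof.* Let $u$ solve (2.3) from $f$, and put $\zeta(t)=1-t/T$. Consider on $[0,T]$ the equation
$$
y=S(f-\bar f)+\mathcal D\Big(\frac{F(u)-F(u-\zeta y)}\zeta\Big)+\mathcal S\Big(\frac{G(u)-G(u-\zeta y)}\zeta\Big).
$$
For $t<T$ its coefficients are $L$-Lipschitz in $y$ and vanish at $y=0$. By (2.2) it has a solution with continuous paths in $E$ and finite moments. By (2.1) and (5.2),
$$
\mathbb E\int_0^T\|y\|_2^2\,dt\le C\|f-\bar f\|_1^2+CL^2T^{1-1/\alpha}\,\mathbb E\int_0^T\|y\|_2^2\,dt .
$$
For small $c_0$ the last term can be absorbed into the left side.

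The process $\bar u=u-\zeta y$ satisfies $\bar u(0)=\bar f$, $\bar u(T)=u(T)$ and
$$
d\bar u=\big(-\Lambda\bar u+\partial_xF(\bar u)\big)dt+G(\bar u)(dW+h\,dt),\qquad h=\frac y{T\,G(\bar u)} .
$$
Let $\tau_n=T\wedge\inf\{t:\int_0^t\|h\|_2^2\,ds\ge n\}$ and $h_n=h1_{[0,\tau_n]}$. By Girsanov's theorem, $W+\int_0^\cdot h_n\,ds$ is a cylindrical Wiener process under a measure $\mathbb P_n$. The relative entropy of $\mathbb P$ with respect to $\mathbb P_n$ is $\frac12\mathbb E\int_0^T\|h_n\|_2^2\,dt$.

The solution from $\bar f$ driven by this Wiener process has law $Q_T(\bar f,\cdot)$ at time $T$ under $\mathbb P_n$. On $\{\tau_n=T\}$ it equals $u(T)$ at that time. By Pinsker's inequality,
$$
\|Q_T(f,\cdot)-Q_T(\bar f,\cdot)\|_{TV}\le\mathbb P(\tau_n<T)+\frac12\Big(\mathbb E\int_0^T\|h\|_2^2\,dt\Big)^{1/2}.
$$
Let $n\to\infty$. ∎

For an interval $J'$, write $E(J')=\{f\in E:f([0,1])\subset J'\}$. Let $J=(a_-,a_+)$ be the component of $\{g\ne0\}$ that contains $0$.

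**Lemma 7.2.** $\mu(E(J))=1$.

*Proof.* The closed set $E(\bar J)$ contains $0$ and is invariant by Corollary 5.3(2). Since $P_t(0,\cdot)\to\mu$ weakly, $\mu(E(\bar J))=1$.

Let $f\in E(\bar J)$, and suppose $a_+<\infty$. The function $\tilde f=f+x(1-x)(a_+-f)$ belongs to $E$, differs from $f$, and satisfies $f\le\tilde f\le a_+$. By Corollary 5.3, almost surely
$$
u^f(1)<u^{\tilde f}(1)\le a_+\quad\text{on }(0,1).
$$
At the endpoints, $u^f(1)=0<a_+$. The same argument applies to $a_-$. Thus $P_1(f,E(J))=1$ for all $f\in E(\bar J)$, and the invariance of $\mu$ finishes the proof. ∎

**Proof of (1.5).** Choose compact intervals $0\in J_1\subset J_2\subset J_3\subset J$, each in the interior of the next, with $\mu(E(J_1))\ge15/16$. Let $F$ and $G$ be $r^2$ and $g(r)$ composed with the projection onto $J_3$. They are bounded and satisfy the hypotheses of Lemma 7.1.

Since $0\in J_2$, the semigroup $S_t$ preserves $E(J_2)$. By (2.2) we can therefore fix $T$, as small as Lemma 7.1 requires, with the following property. Every solution of (2.3) started in $E(J_2)$ stays in $E(\operatorname{int}J_3)$ up to time $T$ with probability at least $31/32$. On that event it coincides with the solution of (1.1). Hence
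$$
\|P_T(f,\cdot)-P_T(\bar f,\cdot)\|_{TV}\le\frac1{16}+C\|f-\bar f\|_1\qquad(f,\bar f\in E(J_2)).
$$

Let $u^*$ be the solution whose initial value has law $\mu$ and is independent of $W$. By the Markov property,
$$
\|P_{t+T}(f,\cdot)-\mu\|_{TV}\le\mathbb E\big\|P_T(u^f(t),\cdot)-P_T(u^*(t),\cdot)\big\|_{TV}. \tag{7.1}
$$
With $r=\operatorname{dist}(J_1,J_2^c)>0$, the right side is at most
$$
\frac18+\mathbb P\big(\|u^f(t)-u^*(t)\|_\infty\ge r\big)+C\,\mathbb E\|u^f(t)-u^*(t)\|_1 .
$$
By (1.4), this is at most $1/4$ for large $t$, uniformly in $f\in L^1$. So the coefficient
$$
\sup_{f,\bar f}\|P_{t}(f,\cdot)-P_{t}(\bar f,\cdot)\|_{TV}
$$
is at most $1/2$ for some $t$. It is submultiplicative in $t$ and dominates the left side of (1.5). This proves (1.5).

**The explicit rate.** Let $\alpha<2$, and let $g$ be globally Lipschitz with $\inf|g|>0$. We may take $\gamma=1$ and $q=3/4$. For large $t$ put $M=t^2$.

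Lemma 7.1 applies to $F_{2M}$ and $G_{2M}$ with $L=CM$ and $T=c_0L^{-2\alpha/(\alpha-1)}\le1$. By (4.1), for $f,\bar f\in E$ of norm at most $M$,
$$
\|P_T(f,\cdot)-P_T(\bar f,\cdot)\|_{TV}\le4Me^{-M^{3/4}}+CM^{2\alpha/(\alpha-1)}\|f-\bar f\|_1 .
$$
By (1.2), the probability that $u^f(t)$ or $u^*(t)$ has norm greater than $M$ is at most $Ce^{-M^{3/4}}$. Insert these bounds and (6.5) into (7.1). The distance to $\mu$ is nonincreasing in time, so
$$
\sup_f\|P_{t+1}(f,\cdot)-\mu\|_{TV}\le Ct^2e^{-t^{3/2}}+Ct^{4\alpha/(\alpha-1)}e^{-\kappa t}.
$$
This gives every rate $c<\kappa$. ∎

## 8. The tail exponent: proof of (d)

The first assertion follows by integrating (1.2) against $\mu$.

For the second, suppose $|g|\ge a>0$, and let $u=u^*$ be the stationary solution. For $p\ge2$ put
$$
n_p=1+\Big(\int\|f\|_2^{2p}\,\mu(df)\Big)^{1/(2p)},\qquad\tau=\frac1{n_p}.
$$
The martingale $N_t=\int_0^t\langle g(u)e_1,dW\rangle$ has finite moments and satisfies
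$$
N_\tau=\langle u(\tau)-u(0),e_1\rangle+\int_0^\tau\big(\lambda_1\langle u,e_1\rangle+\langle u^2,e_1'\rangle\big)\,ds .
$$
By stationarity,
$$
\|N_\tau\|_{L^p(\Omega)}\le2n_p+C\tau n_p^2\le Cn_p .
$$

On the other hand, $\langle N\rangle_t\ge a^2t$. Write $N_t=\beta_{\langle N\rangle_t}$ for a Brownian motion $\beta$. Doob's inequality gives
$$
2\|N_\tau\|_{L^p(\Omega)}\ge\Big\|\sup_{t\le\tau}|N_t|\Big\|_{L^p(\Omega)}\ge\|\beta_{a^2\tau}\|_{L^p(\Omega)}\ge c\,a\sqrt{p/n_p}.
$$
Combining the two bounds gives $n_p\ge cp^{1/3}$ for all $p\ge2$. If $\exp(\|f\|_2^q)$ is $\mu$-integrable, then $n_p\le Cp^{1/q}$. This forces $q\le3$. ∎
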